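# A one-lemma proof of the change-of-variable formula for semimartingales on rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Karatzas–Yan change-of-variable formula for semimartingales on rays, under a weaker hypothesis on the test function. The proof uses only the classical Itô formula, the monotone class theorem and the usual convergence theorems. We also deduce their Itô–Tanaka extension and their theorem on optimal control with stopping, with a closed formula for the value function.

## 1. The theorem and its history

Write points of the plane as $x=(r,\theta)$, with $\theta\in[0,2\pi)$. The *tree distance* $d(x,y)$ is $\big||x|-|y|\big|$ if $x$ and $y$ lie on a common ray from the origin, and $|x|+|y|$ otherwise. Thus
$$d(x,y)<|x|\quad\Longrightarrow\quad y\neq0\ \text{ and }\ \arg y=\arg x. \tag{1}$$
Topological terms refer to $d$, except that "Borel" has its Euclidean meaning. Filtrations satisfy the usual conditions.

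A *semimartingale on rays*, driven by a continuous semimartingale $U$, is an adapted continuous planar process $X$ whose radius is
$$R_t=|X_t|=U_t+\max_{s\le t}(-U_s)^+ .$$
The last term increases only on $\{R=0\}$, so $1_{\{R>0\}}dR=1_{\{R>0\}}dU$ and $\langle R\rangle=\langle U\rangle$. We write $\Theta=\arg X$, and **any expression $h(\Theta_t)$ is read as $0$ when $X_t=0$.**

The local time at zero of a nonnegative continuous semimartingale $Y$ is the continuous increasing process
$$L^Y_t=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t1_{\{0<Y<\varepsilon\}}\,d\langle Y\rangle . \tag{2}$$
Writing $0\le Y<\varepsilon$ gives the same process, because $d\langle Y\rangle$ does not charge $\{Y=0\}$. Put $L=L^R$.

Primes denote radial derivatives. Let $\mathcal D$ be the class of Borel functions $g$ that are $C^1$ on each closed ray, with $g'$ locally absolutely continuous there, and that satisfy, for some $\eta>0$,
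$$\sup_\theta\Big(|g'(0+,\theta)|+\int_0^\eta|g''(r,\theta)|\,dr\Big)<\infty . \tag{3}$$
Any Borel version of $g''$ may be used. Difference quotients supply one.

**Theorem 1.** *Let $X$ be a semimartingale on rays, let $g\in\mathcal D$, and put $h(\theta)=g'(0+,\theta)$.*

*(i) The process $g(X)$ is a continuous semimartingale, and*
$$g(X_t)=g(X_0)+\int_0^t1_{\{X\ne0\}}\Big(g'(X)\,dU+\tfrac12g''(X)\,d\langle U\rangle\Big)+V^h_t .$$
*Here $V^h$ is continuous and adapted, and $|V^h_t-V^h_s|\le\|h\|_\infty(L_t-L_s)$ for all $s<t$.*

*(ii) For every Borel set $A$ of angles, $R^A=R\,1_A(\Theta)$ is a continuous semimartingale.*

*(iii) Suppose that $X$ has angular measure $\nu$, meaning that $\nu$ is a probability measure and $L^{R^A}=\nu(A)L$ for every Borel $A$. Then $V^h=\big(\int h\,d\nu\big)L$.*

### Previous work

Formulas of this type are due to Freidlin and Sheu [FS] for diffusions on graphs, to Picard [P] for semimartingales on trees, and to Hajri and Touhami [HT] for Walsh Brownian motion. Ichiba, Karatzas, Prokaj and Yan [IKPY] treated Walsh semimartingales, with (ii) as an assumption.

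Karatzas and Yan [KY, Theorem 2.12] proved Theorem 1 under the further hypothesis that $|g''(r,\theta)|\le c(r)$ near the origin, for one integrable function $c$. This is the main theorem on which their paper rests. Their proof uses:

- two finiteness lemmas, based on the spatial regularity of local time;
- a decomposition of the path at successive visits to the radii $0$ and $\varepsilon$;
- the generalized Itô rule, applied on a random ray;
- the downcrossing representation of local time;
- for (iii), a further argument taken from [IKPY].

I know of no simpler proof in this generality. The later formulas of [BC] and [A] concern diffusions on finitely many rays, and [BC] again uses downcrossings. The recent paper [T] quotes the formula from [KY]. The special functions $r\,h(\theta)$ can also be approached through the progressive balayage formula, as [BO] do for two rays. That formula is not used here.

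### What is new

Section 2 is a complete proof of Theorem 1 that needs none of the five ingredients above. We view the formula as an identity that is linear in $g''$, and check it on products. The finiteness of the second-order integral then comes out of the identity, so it need not be proved first. The term at the origin is the same identity with $g''$ concentrated near zero.

The proof gives an explicit expression for $V^h$, namely (5), even when there is no angular measure. Hypothesis (3) is also strictly weaker than that of [KY]. For example, it allows $g''=\theta^{-1}1_{\{r<\theta\}}$ for $\theta>0$, whose envelope $1/r$ is not integrable.

Sections 3 and 4 are applications. They reprove Theorems 2.16 and 5.13 of [KY]. We do not revisit the uniqueness theorems and explosion tests of [KY], and we use no result of that paper.

Step 1 below is an elementary instance of the Azéma–Yor balayage idea [RY, Chapter VI]. Passing to the limit in $g''$ is classical on the line, where [OS] gives a proof of the generalized Itô formula without local times.

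## 2. Proof of Theorem 1

We use dominated convergence for stochastic integrals in the following form [LG, Proposition 5.8]. Let $Y$ be a continuous semimartingale. Suppose that progressive processes $K^n$ converge pointwise to $K$, and are dominated by one progressive process with locally bounded paths. Then $\int_0^tK^n\,dY\to\int_0^tK\,dY$ in probability.

Write $If(r,\theta)=\int_0^rf(a,\theta)\,da$.

**Lemma 2.** *Let $f$ be Borel, with $f(0)=0$. Suppose that $I|f|$ is finite everywhere and bounded near the origin. Then almost surely, for all $t$, we have $\int_0^t|f(X)|\,d\langle R\rangle<\infty$ and*
$$I^2f(X_t)-I^2f(X_0)=\int_0^tIf(X)\,dR+\frac12\int_0^tf(X)\,d\langle R\rangle . \tag{4}$$

*Proof.* By (1), $I|f|$ is locally bounded and $I^2f$ is continuous. Since $X([0,t])$ is compact, $I|f|(X)$ has locally bounded paths. By continuity in $t$, it suffices to treat a fixed $t$.

*Step 1: products.* Let $f=\varphi(r)h(\theta)$, with $h$ bounded Borel and $\varphi\in C_c(0,\infty)$. Choose $\delta>0$ with $\varphi=0$ on $[0,\delta]$. Put $H=h(\Theta)$ and $Y=I^2\varphi(R)$. The classical Itô formula gives
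$$dY=I\varphi(R)\,dR+\tfrac12\varphi(R)\,d\langle R\rangle .$$
So (4) asserts that $H_tY_t-H_0Y_0=\int_0^tH\,dY$.

Let $t_k=kt/n$. On each path, for all large $n$, we have $d(X_{t_k},X_{t_{k+1}})<\delta$ for every $k<n$. By (1), for each $k$ either $Y_{t_{k+1}}=0$ or $H_{t_{k+1}}=H_{t_k}$. Hence
$$H_tY_t-H_0Y_0=\sum_{k<n}H_{t_k}(Y_{t_{k+1}}-Y_{t_k})=\int_0^tH^n\,dY,$$
where $H^n=H_{t_k}$ on $(t_k,t_{k+1}]$. By (1) again, $H^n\to H$ on $\{R>0\}$. Since $dY=1_{\{R>0\}}dY$, dominated convergence gives (4).

*Step 2: bounded $f$.* The bounded Borel functions on $(0,\infty)\times[0,2\pi)$ that satisfy (4) form a vector space. It is closed under bounded pointwise limits, by dominated convergence, because $|If|\le\|f\|_\infty r$. The products of Step 1 are closed under multiplication, generate the Borel sets, and have the constant $1$ as a bounded limit. By the monotone class theorem, (4) holds for every bounded Borel $f$.

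*Step 3: general $f$.* By linearity, assume $f\ge0$. Apply (4) to $f\wedge n$ and let $n\to\infty$. The left side converges to that of (4). So does the stochastic integral, whose integrand is dominated by $If(X)$. The last term increases to $\frac12\int_0^tf(X)\,d\langle R\rangle$. This limit is finite because the other two are, and (4) follows. ∎

**Proof of Theorem 1.** For bounded Borel $h$, define the continuous adapted process
$$V^h_t=R_th(\Theta_t)-R_0h(\Theta_0)-\int_0^th(\Theta)\,dR .$$
Taylor's formula reads $g=g(0)+r\,h(\theta)+I^2g''$. Adding the definition of $V^h$ to (4), with $f=g''1_{\{r>0\}}$, therefore gives the formula in (i).

Now apply (4) to $f_\varepsilon=\varepsilon^{-1}h(\theta)1_{\{0<r<\varepsilon\}}$. As $\varepsilon\downarrow0$, the functions $If_\varepsilon=h(\theta)\min(1,r/\varepsilon)$ converge boundedly to $h(\theta)1_{\{r>0\}}$, and $I^2f_\varepsilon\to r\,h(\theta)$. Hence
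$$V^h_t=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^th(\Theta)\,1_{\{0<R<\varepsilon\}}\,d\langle R\rangle\qquad\text{in probability.} \tag{5}$$
Comparison with (2) gives $|V^h_t-V^h_s|\le\|h\|_\infty(L_t-L_s)$ almost surely, first for rational $s<t$ and then for all $s<t$ by continuity. So $V^h$ has finite variation, and (i) is proved.

Taking $g=r\,1_A(\theta)$ gives (ii). It also gives $d\langle R^A\rangle=1_A(\Theta)\,d\langle R\rangle$, so (2) and (5) show that $V^{1_A}=L^{R^A}$.

Thus (iii) holds when $h$ is an indicator, and by linearity when $h$ is simple. Every bounded Borel $h$ is a uniform limit of simple functions, and $|V^h_t|\le\|h\|_\infty L_t$. This proves (iii). ∎

## 3. Differences of convex functions

The next statement involves the local times $L(t,a)$ of $R$ at all levels $a$. We use their standard properties [RY, Chapter VI, §1]. The field is continuous and increasing in $t$, and right-continuous with left limits in $a$. The measure $L(dt,a)$ is carried by $\{R=a\}$. Almost surely, for all $t$ and all Borel $k\ge0$,
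$$\int_0^tk(R)\,d\langle R\rangle=2\int k(a)L(t,a)\,da .$$

Put $\ell_t(a,\theta)=\int_0^t1_{\{R_s>0,\ \Theta_s=\theta\}}L(ds,a)$. By (1), the angle is constant on each excursion interval of $R$ away from zero. Summing the last formula over these intervals gives, for every Borel $f\ge0$,
$$\int_0^tf(X)\,d\langle R\rangle=2\sum_\theta\int_0^\infty f(a,\theta)\,\ell_t(a,\theta)\,da . \tag{6}$$

**Theorem 3.** *Let $g$ be Borel and, on each closed ray, a difference of continuous convex functions. Let $g'_-$ be its left derivative, $h(\theta)$ its initial slope, and $\mu_\theta$ its second-derivative measure on $(0,\infty)$. Suppose that $|h(\theta)|+|\mu_\theta|((0,\eta))$ is bounded in $\theta$ for some $\eta>0$. Then*
$$g(X_t)=g(X_0)+\int_0^t1_{\{X\neq0\}}g'_-(X)\,dR+\sum_\theta\int\ell_t(a,\theta)\,\mu_\theta(da)+V^h_t ,$$
*with $V^h$ as in Theorem 1. The sum converges absolutely, and it is a continuous adapted process of finite variation.*

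Together with (6), this contains [KY, Theorem 2.16], where one finite measure must dominate all the $|\mu_\theta|$ near zero.

*Proof.* Subtract $g(0)+r\,h(\theta)$, and split $\mu_\theta$ into its positive and negative parts. These parts are measurable in $\theta$, since the variations of $g'_-$ can be computed along rational partitions. So we may assume that
$$g(r,\theta)=\int(r-a)^+\mu_\theta(da),\qquad\mu_\theta\ge0 .$$
By monotone convergence, exactly as in Step 3, we may also assume that all $\mu_\theta$ are carried by $[\delta,\infty)$ for some $\delta>0$.

Apply (4) to $f_\varepsilon(r,\theta)=\varepsilon^{-1}\mu_\theta([r-\varepsilon,r))$. As $\varepsilon\downarrow0$, we have $If_\varepsilon\uparrow g'_-$ and $I^2f_\varepsilon\uparrow g$. By (6), the last term of (4) equals
$$\sum_\theta\int\mu_\theta(da)\ \frac1\varepsilon\int_a^{a+\varepsilon}\ell_t(y,\theta)\,dy .$$
Only finitely many excursions reach radius $\delta$ by time $t$. So only finitely many angles contribute, and on $[\delta,\infty)$ each $\ell_t(\cdot,\theta)$ is bounded, right-continuous and compactly supported. Dominated convergence gives the formula.

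For nonnegative $\mu_\theta$, truncated or not, the sum is therefore finite and adapted. It is increasing in $t$, and continuous by dominated convergence. ∎

## 4. Control with discretionary stopping

This section uses Section 2 but not Section 3.

### The problem

Let $B$ be the open unit disc, and let $u$ be a bounded continuous Borel function on $\overline B$. Fix an angular measure $\nu$ and control sets $\mathcal K(y)\subset\mathbb R\times(0,\infty)$ for $0<|y|<1$.

An adapted continuous process $X$ in $\overline B$ is *admissible* if the following hold.

- It spends zero Lebesgue time at the origin, and it is absorbed at the time $S\le\infty$ when it hits the unit circle.
- When stopped on leaving any smaller disc, it is a semimartingale on rays with angular measure $\nu$, and
$$dR=1_{\{R>0\}}(\beta\,dt+\sigma\,dW)+dL .$$
Here $W$ is a Brownian motion, and $(\beta,\sigma)$ is progressive with $(\beta_t,\sigma_t)\in\mathcal K(X_t)$ whenever $0<R_t<1$.

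We impose the equation only before $S$, as in the definition of Walsh diffusions in [KY]. This makes those diffusions admissible, as [KY] take them to be. Our upper bound applies in particular to processes that satisfy the equation through time $S$.

The value function is
$$J(x)=\sup\mathbb E\,u(X_\tau),$$
where the supremum is over admissible $X$ started at $x\in B$ and stopping times $\tau$ of $X$. By convention, $u(X_\infty)=\limsup_{t\to\infty}u(X_t)$.

A Borel selection $(b,s)(y)\in\mathcal K(y)$ is a *regular feedback* if $(1+|b|)/s^2$ is bounded near the origin and locally integrable in $r\in(0,1)$ on each ray, and if the scale function
$$p=I\exp\big(-2I(b/s^2)\big)$$
is finite at $r=1$ on each ray. Then $p''=-2p'b/s^2$, and $p(r,\theta)/r\to1$ uniformly in $\theta$ as $r\downarrow0$.

As in [KY, Assumption 5.8], suppose that regular feedbacks $(b_0,s_0)$ and $(b_1,s_1)$ respectively minimize and maximize $\beta/\sigma^2$ over each $\mathcal K(y)$. Their scale functions satisfy $p_1\le p_0$.

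For $c\ge u(0)$, let $u_c$ be $u$ with its value at the origin raised to $c$. On each ray, let $\lambda\le\rho$ be the first and last maximum points of $u_c$. A *$c$-strategy* is a regular feedback that equals $(b_1,s_1)$ on $(0,\lambda)$ and $(b_0,s_0)$ on $(\rho,1)$. For example, one may use $(b_0,s_0)$ in between as well. Given such a strategy, with scale function $p$, let $Q_c$ be, on each ray, the least majorant of $u_c$ that is a concave function of $p$.

Finally, define
$$m_c(\theta)=\sup_{0<r\le1}\ \max_{i=0,1}\frac{u(r,\theta)-c}{p_i(r,\theta)},\qquad c_*=\inf\Big\{c\ge u(0):\int m_c\,d\nu\le0\Big\},$$
and, for $a>u(0)$,
$$g_a=a+\min(m_ap_0,\ m_ap_1).$$

**Theorem 4.** *The initial slope of $Q_c$ is $m_c$, and*
$$J=Q_{c_*}=\inf_{a>c_*}g_a .$$
*It is optimal to follow any $c_*$-strategy and to stop at $\tau_*=\inf\{t:J(X_t)=u(X_t)\}$.*

This is [KY, Theorem 5.13], with the formulas in terms of $m_c$ and $g_a$ added. The strategies and the use of two extremal scale functions go back to Karatzas and Sudderth [KS].

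Below we apply Section 2 up to the exit time from each disc of radius $1-1/n$, continuing test functions linearly along the rays beyond that radius. We use two further known facts.

- Walsh Brownian motion exists from every starting point. It is a semimartingale on rays with angular measure $\nu$ and a Brownian driver [IKPY, Theorem 2.1].
- Almost surely, a continuous local martingale on $[0,S)$ either has a finite limit at $S$ or oscillates between $-\infty$ and $+\infty$. This follows from the Dambis–Dubins–Schwarz theorem [RY, Chapter V, §1].

**Lemma 5.** *For each regular feedback and each $x\in B$, there is an admissible process from $x$ with $(\beta,\sigma)=(b,s)(X)$. Every such process converges almost surely to a point of the unit circle.*

*Proof.* Put $\kappa(\theta)=1/p(1,\theta)$. This function is positive and bounded.

*Existence.* Start a Walsh Brownian motion $Z$ at $(p(x),\arg x)$, and let $T$ be its exit time from $\{r<p(1,\theta)\}$. Theorem 1 applied to $r\kappa(\theta)$ gives $\mathbb E L^{|Z|}_T\cdot\int\kappa\,d\nu\le1$. Since $L^{|Z|}_\infty=\infty$, the time $T$ is finite.

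Let $q$ be the inverse of $p$ on each ray. On $[0,T]$ put
$$Y=(q(Z),\arg Z),\qquad dC=1_{\{Y\ne0\}}(p's)^{-2}(Y)\,dt,\qquad C_0=0 .$$
The clock $C$ is finite before $T$ by Lemma 2, and it is strictly increasing there. We have $q'(Z)=1/p'(Y)$, $\frac12q''(Z)=\big(b/(p's)^2\big)(Y)$ and $q'(0+)=1$. So Theorem 1 gives
$$d|Y|=b(Y)\,dC+dN+dL^{|Z|},\qquad d\langle N\rangle=s^2(Y)\,dC,$$
with $N$ a local martingale on $[0,T)$.

Recall that $L^\xi=\int1_{\{\xi=0\}}d\xi$ for a nonnegative continuous semimartingale $\xi$; this is (5) with $h=1$. Theorem 1 applied to $q\,1_A(\theta)$ therefore shows that $|Y|1_A(\arg Y)$ has local time $\nu(A)L^{|Z|}$.

Let $X=Y\circ C^{-1}$, absorbed at $Y_T$ from time $S=C_T$ on. It spends no time at the origin, because $dC$ does not charge $\{Y=0\}$. The continuous time change preserves local martingales and the local-time identities. By Lévy's theorem, $W=\int s(X)^{-1}d(N\circ C^{-1})$ is a Brownian motion up to $S$, and we continue it independently afterwards. So $X$ is admissible.

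*Convergence.* Let $X$ be any such process. Theorem 1 applied to $\kappa p\in[0,1]$ gives $\mathbb EL_S<\infty$. The local martingale $p(X)-L$ is then bounded below on almost every path, so $p(X_t)$ converges as $t\uparrow S$. If the limit is zero, then $X_t\to0$. Otherwise $X$ eventually stays on one ray, and converges along it.

The function $v=I\big(p'\,I(2/(p's^2))\big)$ satisfies $bv'+\frac12s^2v''=1$ and $v'(0+)=0$. So $v(X_t)-t$ is a local martingale on $[0,S)$, and it cannot tend to $-\infty$. On $\{S=\infty\}$ this excludes a limit inside $B$. On $\{S<\infty\}$ the limit is $X_S$. ∎

### Proof of Theorem 4

*Step 1: a single ray.* We use elementary properties of the concave envelope of a bounded upper semicontinuous function on a compact interval. The function $Q_c$ is continuous, and it is the infimum of the majorants of $u_c$ of the form $a+kp$. It equals $u_c$ at both endpoints, and it is affine in $p$ on each interval where $Q_c>u_c$.

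Its initial slope is $\sup_{r>0}(u-c)/p$. This equals $m_c$ in each of the three possible cases:

- If $\lambda>0$, both suprema are positive, and only $r\le\lambda$ and $i=1$ matter. There $p=p_1$.
- If $\lambda=0<\rho$, both suprema are zero.
- If $\rho=0$, the numerators are negative, only $i=0$ matters, and $p=p_0$.

We next show that
$$Q_c=\inf_{a>c}g_a . \tag{7}$$
By definition $g_a\ge u$. Also $g_a=a+m_ap_i$, where $i=1$ if $m_a\ge0$ and $i=0$ otherwise. Hence, for every $(\beta,\sigma)\in\mathcal K$,
$$\beta g_a'+\tfrac12\sigma^2g_a''=m_a\,p_i'\,\sigma^2\Big(\frac\beta{\sigma^2}-\frac{b_i}{s_i^2}\Big)\le0 . \tag{8}$$
In particular $(g_a'/p')'\le0$, so $g_a$ is concave in $p$. This gives "$\le$" in (7).

For the converse, call a majorant of $u_c$ *special* if it has the form $\psi=a+\min(kp_0,kp_1)$. Then $a\ge c$ and $m_{a+\varepsilon}\le k$, so $g_{a+\varepsilon}\le\psi+\varepsilon$ for every $\varepsilon>0$. Given a majorant $\phi=a+kp$ and a radius $r$, it therefore suffices to find a special majorant that is no larger at $r$.

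The constant $M=\max u_c$ is special, so assume $\phi(r)<M$. Since $\phi\ge M$ at $\lambda$ and at $\rho$, there are two cases.

- $k>0$ and $r<\lambda$. Take $a+kp_1$, which equals $\phi$ on $[0,\lambda]$ and is at least $M$ beyond $\lambda$.
- $k<0$ and $r>\rho$. On $[\rho,1]$ we can write $\phi=\tilde a+\tilde kp_0$ with $\tilde k<0$. Take this function, which is at least $M$ on $[0,\rho]$.

This proves (7).

*Step 2: the upper bound.* If $a>u(0)$, then $u<a$ near the origin, so the Borel function $m_a$ is bounded. As a supremum of decreasing affine functions of $a$, it is convex and nonincreasing in $a$. Hence $\int m_a\,d\nu$ is continuous on $(u(0),\infty)$ and nonincreasing on $[u(0),\infty)$. It is nonpositive for $a\ge\sup u$. Consequently
$$\int m_a\,d\nu\le0\ \text{ for }a>c_*,\qquad\int m_{c_*}\,d\nu=0\ \text{ if }c_*>u(0). \tag{9}$$

Let $a>c_*$, and let $X$ be admissible from $x$. By Theorem 1, (8) and (9), $g_a(X)$ is a local supermartingale on $[0,S)$. It is bounded below, continuous, and constant after $S$, so Fatou's lemma makes it a supermartingale. Since $g_a\ge u$, we get $\mathbb Eu(X_\tau)\le g_a(x)$ for every stopping time $\tau\le\infty$. By (7), $J\le Q$, where $Q=Q_{c_*}$.

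*Step 3: attainment.* The function $Q$ is bounded. It is Borel by (7), where rational $a$ suffice. It is continuous at the origin, by (7) and the chord bound
$$Q\ge c_*+\big(u(1,\theta)-c_*\big)\,p/p(1,\theta).$$

Let $X$ follow a $c_*$-strategy from $x$, and put $\tau=\inf\{t:Q(X_t)=u(X_t)\}\le S$. We show that $\mathbb Eu(X_\tau)=Q(x)$, and may assume $Q(x)>u(x)$.

On the component of $\{Q>u\}$ that contains $x$, we have $Q=a+k(\theta)p$. If this component lies in one open ray, then $L$ does not grow before $\tau$. If it contains the origin, then $c_*>u(0)$ and $k=m_{c_*}$, so $\int k\,d\nu=0$ by (9). In both cases Theorem 1, applied to $a+kp$, shows that $Q(X_{t\wedge\tau})$ is a bounded martingale.

Its limit is $u(X_\tau)$. This is clear when $\tau<\infty$. When $\tau=\infty$, Lemma 5 shows that $X$ converges to a point of the circle, where $Q=u$. Hence $\mathbb Eu(X_\tau)=Q(x)$. So $J=Q$, and $\tau=\tau_*$ is optimal. ∎
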